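\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\cont}{cont}
\newcommand{\chair}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{Finiteness for nearly K\"ahler six-manifolds\\ with two-torus symmetry}}
\author{Claude}
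\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed nearly K\"ahler 6-manifolds with effective 2-torus symmetry and volume bounded below. Their Betti numbers are uniformly bounded, and the simply connected ones fall into finitely many diffeomorphism types. The type is determined by the second Betti number and a weighted trivalent graph, and only finitely many graphs occur. Curvature can concentrate only where the multi-moment map is small. In particular, every infinite family of topologically distinct simply connected examples must collapse.
\end{abstract}

\tableofcontents

\section{Introduction}

A nearly K\"ahler structure on a six-manifold $M$ is an $\mathrm{SU}(3)$-structure $(g,J,\psi_{\mathbb C})$ whose forms $\sigma=g(J\cdot,\cdot)$ and $\psi_{\mathbb C}=\psi_++i\psi_-$ solve
\begin{equation}\label{nk}
d\sigma=3\psi_+,\qquad d\psi_-=-2\sigma\wedge\sigma .
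\end{equation}
Gray \cite{Gray} proved that the metric is Einstein, and with this normalisation $\Ric=5g$. By B\"ar \cite{Bar}, the equations say that the cone over $M$ has holonomy in $\mathrm G_2$. The volume of $M$ is proportional to the density of this cone at its vertex.

For a long time the only closed simply connected examples were the four homogeneous ones \cite{Butruille} and the two of Foscolo and Haskins \cite{FH}. All six have two-torus symmetry. This led Russo and Swann \cite{RS} to study that class by means of multi-moment maps, and Russo \cite{Russo} attached a trivalent graph to each of its members. Recently Zhou \cite{Zhou} constructed infinitely many structures on $\Sph^2\times\Sph^4$ with two-torus symmetry. He also outlines two further families in the class. One has unbounded Betti numbers. The other has fixed Betti numbers and infinitely many diffeomorphism types. All these families collapse, and one may ask whether collapse is a feature of the method or is forced by the topology.

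For Einstein four-manifolds with bounded Einstein constant and diameter, and volume bounded below, Cheeger and Naber \cite{CN} proved diffeomorphism finiteness. In higher dimensions the theorem of Anderson and Cheeger \cite{AC} requires in addition a bound on the $L^{n/2}$-norm of the curvature. No such bound is known in our setting, where a limit may be singular along surfaces as well as at points. We know of no earlier finiteness theorem for nearly K\"ahler six-manifolds with only two-torus symmetry and no curvature hypothesis.

The purpose of this paper is to prove the following (Theorem~\ref{main}):
\begin{quote}
\emph{For each $v>0$, the closed simply connected nearly K\"ahler six-manifolds with two-torus symmetry and volume at least $v$ fall into finitely many diffeomorphism types.}
\end{quote}
We first bound the Betti numbers, with no assumption on the fundamental group (Theorem~\ref{betti}). The key point is that, in a limit space, the torus moves every singular point outside a discrete set. Near a point that is moved, a Killing field $\xi$ and the field $J\xi$ control the directions along the singular set at all smaller scales. Then we show that the homology is torsion-free, and that the diffeomorphism type is determined by $b_2$ and the weighted graph (Proposition~\ref{type}). Next we bound the weights, by showing that the graph has no small directed cycles (Theorem~\ref{graphs}). Finally, we bound the curvature away from the zero set of the multi-moment map (Theorem~\ref{curvature}), and look at Zhou's examples. The constants are not effective, and we do not bound the number of structures on a given manifold.

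The structure theory of limit spaces that we use is due to Anderson, Cheeger, Colding and Naber. Counting the scales at which the volume ratio drops is as in \cite{CN}, and the use of $J$ on tangent cones goes back to \cite{CCT}. We estimate homology by Gromov's method of contents \cite{Gromov}. Proposition~\ref{type} adapts an argument of Goertsches, Konstantis and Zoller \cite{GKZ} to actions with odd cohomology and finite stabilisers.

\section{Torus symmetry and Killing fields}

Fix $v>0$. Let $\cM(v)$ be the class of closed connected six-manifolds $M$ with a solution of \eqref{nk} of volume at least $v$, and with an effective action of $T=T^2$ preserving $g$, $J$ and $\psi_\pm$. We identify $\ft$ with the space of generating vector fields, and put $\Lambda=\{\xi\in\ft:\exp 2\pi\xi=1\}$. The Laplacian is $\Delta=dd^*+d^*d$. The letters $c,C$ denote positive constants depending only on $v$. In arguments by contradiction they may depend on the sequence considered, but not on its index.

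By Myers' theorem $M$ has diameter at most $\pi$. By the Bishop--Gromov inequality,
\[
\Theta(x,r)=r^{-6}\Vol B_r(x)
\]
is non-increasing in $r$, and lies between $c$ and $C$ for $r\le\pi$. Each ball defines a norm on $\ft$,
\[
\|\xi\|_{x,r}=\sup_{B_r(x)}|\xi| .
\]

For $\xi\in\ft$, write $\theta=\xi\chair\sigma=(J\xi)^\flat$. We have the known identities (cf.\ \cite{MNS})
\begin{equation}\label{eigen}
\Delta\xi^\flat=10\,\xi^\flat,\qquad d\theta=-3\,\xi\chair\psi_+,\qquad d^*\theta=0,\qquad \Delta\theta=18\,\theta .
\end{equation}
The first holds because $\xi$ is Killing, and the second is Cartan's formula. For the others, use the pointwise relations $*(\xi\chair\psi_+)=(\xi\chair\psi_+)\wedge\sigma$ and $(\xi\chair\psi_+)\wedge\psi_+=-2{*\theta}$ to get $d^*d\theta=18\theta$.

Since $\Ric\ge0$, every one-form $\beta$ satisfies $\Delta|\beta|\le|\Delta\beta|$ weakly. Moser iteration gives the mean value inequality
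\begin{equation}\label{mean}
\sup_{B_r(x)}|\beta|\le C\Bigl(\frac1{\Vol B_{2r}(x)}\int_{B_{2r}(x)}|\beta|^2\Bigr)^{1/2}+Cr^2\sup_{B_{2r}(x)}|\Delta\beta| .
\end{equation}

\begin{lemma}\label{doubling}
For all $\xi\in\ft$, $x\in M$ and $r>0$ we have $\|\xi\|_{x,2r}\le C\|\xi\|_{x,r}$.
\end{lemma}

\begin{proof}
We may assume $r\le\pi$. Put $u=|\xi|^2$ and $A=\nabla\xi\in\mathfrak{so}(6)$. Then
\[
-\Delta u=2|A|^2-10u,\qquad |du|^2=4|A\xi|^2 .
\]
The field $\xi$ preserves $\sigma$ and $\psi_+$, whose covariant derivatives have universal constant length. So the component of $A$ orthogonal to $\mathfrak{su}(3)$ has norm at most $C|\xi|$. The component $A_0\in\mathfrak{su}(3)$ has eigenvalues $i\lambda_j$ with $\sum\lambda_j=0$. Hence $\max\lambda_j^2\le\frac23\sum\lambda_j^2=\frac13|A_0|^2$, and
\[
|A\xi|^2\le\bigl(\tfrac25|A|^2+Cu\bigr)u .
\]
For $\varepsilon>0$, the function $\phi=(u+\varepsilon)^{-1/4}$ therefore satisfies
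\[
-\Delta\phi=(u+\varepsilon)^{-5/4}\Bigl(-\tfrac12|A|^2+\tfrac52u+\frac{5|A\xi|^2}{4(u+\varepsilon)}\Bigr)\le C\phi .
\]
Thus $e^{-t\Delta}\phi\le e^{Ct}\phi$. Take $t=r^2$. The Li--Yau lower bound for the heat kernel \cite{LY} gives $\inf_{B_{2r}(x)}\phi\ge c\inf_{B_r(x)}\phi$. Now let $\varepsilon\to0$.
\end{proof}

We also need the absence of small subgroups, proved by Pan and Rong \cite[Theorem 0.8]{PR} under lower bounds on Ricci curvature and volume. It says that for every non-trivial group $H$ of isometries of $M$, every $x$ and every $r\le\pi$,
\begin{equation}\label{small}
\sup\{d(hz,z):h\in H,\ z\in B_r(x)\}\ge cr .
\end{equation}
Applied to circle subgroups of $T$, this yields
\begin{equation}\label{lattice}
\|\zeta\|_{x,r}\ge cr\qquad\text{for all }\zeta\in\Lambda\setminus\{0\}.
\end{equation}

\section{Limit spaces}\label{limits}

Take $M_i\in\cM(v)$, $x_i\in M_i$ and $r_i\in(0,\pi]$. Rescale the $\mathrm{SU}(3)$-structures so that the metrics become $r_i^{-2}g$. A subsequence converges in the pointed Gromov--Hausdorff sense to a space $(Y,y)$. We call $Y$ a \emph{limit}, and a \emph{blow-up} if $r_i\to0$. We pass to subsequences without comment, and measure in the rescaled metrics when discussing a limit. The following facts come from \cite{Anderson,CC1,CC2,CN}.

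\begin{itemize}
\item[(a)] Volumes of balls converge. We have $Y=\cR\sqcup\cS$, where $\cR$ is a connected open Einstein manifold on which the convergence is smooth, and $\cS$ has Hausdorff dimension at most two. A point with tangent cone $\R^6$ lies in $\cR$.
\item[(b)] If $r^{-6}\Vol B_r(y)$ is constant, then $Y$ is a metric cone with vertex $y$. The tangent cones of a limit are metric cones. By a diagonal argument they are blow-ups. The same holds for tangent cones at infinity of a blow-up.
\item[(c)] A blow-up that is a cone splits as $\R^k\times Y'$, where $Y'$ is a cone containing no line. Its isometries respect this splitting and fix the vertex of $Y'$.
\end{itemize}

The $\mathrm{SU}(3)$-structures converge smoothly on $\cR$, and for a blow-up the limit structure is parallel. We note two consequences of (c).

\begin{itemize}
\item[(d)] If $k\ge2$, then $Y$ is $\R^6$ or $\R^2\times(\R^4/G)$, where $G\ne1$ acts freely on $\Sph^3$. Indeed, the dimension bound in (a) excludes a singular vertex when $k\ge3$. When $k=2$ it makes the link of $Y'$ a smooth Einstein three-manifold.
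\item[(e)] A one-parameter group of isometries of such a cone, with uniformly bounded speed, consists of translations of $\R^k$. Indeed, the speed of any other such group grows linearly.
\end{itemize}

Now choose bases $U_i,V_i$ of $\ft$ such that, in the rescaled metric, $\|aU_i+bV_i\|_{x_i,1}$ is uniformly comparable with $(a^2+b^2)^{1/2}$. By Lemma~\ref{doubling} these fields are uniformly bounded on each ball. So their flows converge to commuting isometric flows on $Y$. On $\cR$ the limit flows are generated by Killing fields preserving the $\mathrm{SU}(3)$-structure. Let $\fk$ be the span of these fields, and for $\xi\in\fk$ write $\xi_i\in\ft$ for a sequence converging to $\xi$.

The space $\fk$ is two-dimensional. To see this, apply \eqref{mean} on balls of small fixed radius: a bounded sequence $\xi_i$ with $\|\xi_i\|_{x_i,1}=1$ cannot tend to zero in $L^2_{\mathrm{loc}}$. When we pass to a tangent cone of $Y$, we choose the diagonal sequence so that the new space $\fk$ is a limit of rescalings of the old one. Then limits of points fixed by the old $\fk$ are fixed by the new one.

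\begin{lemma}\label{moving}
Suppose the flow of $\xi\in\fk$ does not fix $z\in Y$, and let $z_i\to z$. Then $|\xi_i|\ge c$ on $B_c(z_i)$ for large $i$. On any tangent cone at $z$, the rescalings of $\xi$ subconverge to a non-zero parallel field generating translations.
\end{lemma}

\begin{proof}
At some time $t$ the flow of $\xi_i$ moves every point near $z_i$ by a definite distance. The length of a Killing field is constant along each of its own flow lines, so $|\xi_i|\ge c$ at these points. Thus $|\xi|$ is bounded above and below near $z$, and the second claim follows from (e).
\end{proof}

\begin{lemma}\label{line}
Let $Y=\R\times Y''$ be a blow-up, where $Y''$ is a cone with vertex $o$. Let $U,V$ be commuting Killing fields on $\cR$ that preserve the $\mathrm{SU}(3)$-structure. Suppose their flows extend to isometries of $Y$ fixing $\R\times\{o\}$ pointwise. Then $U$ and $V$ are linearly dependent.
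\end{lemma}

\begin{proof}
Let $e$ be the unit parallel field along $\R$. The flows preserve the $\R$-coordinate and commute with dilations. So $U$ and $V$ are orthogonal to $e$ and commute with it. The three fields preserve the closed forms $\sigma$ and $\psi_{\mathbb C}$. By Cartan's formula the functions
\[
\sigma(U,e),\qquad\sigma(V,e),\qquad\sigma(U,V),\qquad\psi_{\mathbb C}(U,V,e)
\]
are constant on $\cR$. They are homogeneous of positive degree, so they vanish.

Thus $U$ and $V$ lie in the complex two-plane orthogonal to $e$ and $Je$, and they are complex dependent at each point. Since $\sigma(U,V)=0$, they are real dependent at each point. Where $U\neq0$ write $V=fU$. The Killing equation gives $df=0$. Hence a non-trivial combination of $U$ and $V$ vanishes on an open set, and so on all of $\cR$.
\end{proof}

\begin{prop}\label{discrete}
In any limit, the set $F$ of points fixed by $\fk$ is discrete. If the limit is a cone whose vertex lies in $F$, then $F$ contains no other point.
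\end{prop}

\begin{proof}
If $\fk$ fixes the vertex of a cone and another point, it fixes a ray. A tangent cone at an interior point of this ray contradicts Lemma~\ref{line}. If fixed points $z_j$ accumulate at $z$, then rescaling by $d(z,z_j)$ gives a cone with a fixed vertex and a second fixed point.
\end{proof}

\section{Bounds on Betti numbers}

Besides $\Theta$ we use a second bounded non-increasing function of $r$, namely
\[
\tau(x,r)=\max_{\xi\in\ft\setminus\{0\}}\frac{|\xi(x)|}{\|\xi\|_{x,r}}\in[0,1].
\]
Say that $r$ is \emph{$\delta$-regular at $x$} if $r\le\delta$ and both $\Theta(x,\cdot)$ and $\tau(x,\cdot)$ vary by at most $\delta$ on $[\delta r,r/\delta]$. Monotonicity gives a number $N(v,\delta)$ with the following property.
\begin{equation}\label{count}
\parbox{0.82\textwidth}{In a sequence of radii $4\ge r_0\ge2r_1\ge4r_2\ge\cdots$, at most $N(v,\delta)$ terms fail to be $\delta$-regular at any given point.}
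\end{equation}
If $r_i$ is $\delta_i$-regular at $x_i$ and $\delta_i\to0$, then by (b) the corresponding limit is a blow-up and a cone with vertex $y$.

\begin{prop}\label{compress}
There is $\delta_0>0$, depending only on $v$, with the following property. If $r$ is $\delta_0$-regular at $x$, then $B_{5r/2}(x)$ can be deformed into $B_{r/2}(x)$ within $B_{3r}(x)$.
\end{prop}

\begin{proof}
Take counterexamples with $\delta_i\to0$, and let $(Y,y)$ be the limit cone. Write $\rho_i=d(x_i,\cdot)$ and $\rho=d(y,\cdot)$.

Firstly, $\fk$ fixes no point of $Y\setminus\{y\}$. If $\tau(x_i,r_i)\to0$, then $\fk$ fixes $y$ and Proposition~\ref{discrete} applies. Otherwise $\tau(x_i,r_i/\delta_i)\ge c$. Then there are $\xi_i\in\ft$ with $|\xi_i(x_i)|=1$ and $|\xi_i|\le1/c$ on $B_{1/\delta_i}(x_i)$. Their limit is a non-zero bounded element of $\fk$. By (e) it generates translations, which fix no point.

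Next, following Cheeger and Colding \cite{CC1}, solve $\Delta f_i=-6$ on $B_4(x_i)$ with $\rho_i^2/2-f_i\in H^1_0$. By Laplacian comparison, $m_i=\Delta(\rho_i^2/2)+6$ is a non-negative measure. Test it against a radial cut-off function. Since the volumes of balls converge to those in a cone, we get $m_i(B_4(x_i))\to0$. The $f_i$ are uniformly bounded, so
\[
\int|d(\rho_i^2/2-f_i)|^2=\int(\rho_i^2/2-f_i)\,dm_i\to0 .
\]
By the gradient estimate, $|df_i|\le C$ on $B_{7/2}(x_i)$. Hence $f_i\to\rho^2/2$ uniformly there, and smoothly on the regular part. It is enough to show that, for large $i$, the function $f_i$ has no critical point with $1/4\le\rho_i\le3$. The flow of $-\nabla f_i$ then provides the deformation.

Suppose such critical points $z_i$ converge to $z$. Then $z\ne y$, and $z\in\cS$ by smooth convergence on $\cR$. Choose $\xi\in\fk$ that does not fix $z$. Let $Z$ be a tangent cone at $z$, obtained along scales $s\to0$. On $Z$, the field $\nabla\rho$ converges to a unit field $e$ generating translations. By Lemma~\ref{moving}, $\xi$ converges to a non-zero field $\xi'$ that also generates translations.

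We claim that $e$ lies in the span of $\xi'$ and $J\xi'$. This is clear if $e$ and $\xi'$ are proportional. If they are not, then $Z=\R^2\times(\R^4/G)$ with $G\ne1$, by (d). Every parallel field on the regular part of $Z$ is tangent to $\R^2$. This applies to $J\xi'$, and the claim follows.

Write $\rho(z)e=a\xi'+bJ\xi'$, and put
\[
\beta_i=df_i-a\,\xi_i^\flat-b\,\xi_i\chair\sigma .
\]
These forms are uniformly bounded near $z_i$. Since $\Delta df_i=0$ and $r_i\to0$, equation \eqref{eigen} gives $|\Delta\beta_i|\to0$. The average of $|\beta_i|^2$ over $B_{2s}(z_i)$ tends to zero if we first let $i\to\infty$ and then let $s\to0$ along the chosen scales. So $|\beta_i(z_i)|\to0$ by \eqref{mean}. But $df_i$ vanishes at $z_i$, so Lemma~\ref{moving} gives
\[
|\beta_i(z_i)|=(a^2+b^2)^{1/2}|\xi_i(z_i)|\ge c ,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{betti}
For every $M\in\cM(v)$ and every field $\mathbb F$, we have $\dim H_*(M;\mathbb F)\le C(v)$.
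\end{theorem}

\begin{proof}
For a ball $B$, let $5B$ be the concentric ball of five times the radius. Let $\cont B$ be the rank of $H_*(B)\to H_*(5B)$. We use Gromov's covering lemma \cite{Gromov,Cheeger}, which is purely topological. Let $W_j^0\Subset\dots\Subset W_j^7$ be finitely many chains of open sets in a six-manifold. Then the rank of $H_*(\bigcup_jW_j^0)\to H_*(\bigcup_jW_j^7)$ is at most the sum, over $k\le6$ and non-empty index sets $I$, of the ranks of
\[
H_*\Bigl(\bigcap_{j\in I}W^k_j\Bigr)\to H_*\Bigl(\bigcap_{j\in I}W^{k+1}_j\Bigr).
\]

Cover $B=B_r(x)$ by at most $C$ balls $W_j^0$ of radius $10^{-8}r$ centred in $B$, and put $W_j^k=10^kW_j^0$. Each non-zero map above factors through $H_*(W_j^k)\to H_*(5W_j^k)$ for some $j$. So there is a ball $B'$, centred in $B$ and of radius at most $r/100$, with
\begin{equation}\label{cover}
\cont B\le C\cont B' .
\end{equation}

Call a ball $B'$ a \emph{compression} of $B$ if its radius is at most half that of $B$, if $5B'\subset5B$, and if $\cont B'\ge\cont B$. Start with a ball of radius $4$, which is all of $M$. Pass to a compression whenever there is one, and use \eqref{cover} otherwise. Stop when $5B$ has radius below the injectivity radius of $M$, so that $\cont B=1$. The balls $5B$ obtained in this way are nested. Let $x_*$ be the centre of the last one.

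Suppose \eqref{cover} was used at $B=B_r(x)$. Then $d(x,x_*)<3r/2$, so
\[
B\subset B_{5r/2}(x_*)\subset B_{3r}(x_*)\subset5B .
\]
If $r$ were $\delta_0$-regular at $x_*$, Proposition~\ref{compress} would make $B_{r/2}(x_*)$ a compression of $B$. So $r$ is not $\delta_0$-regular at $x_*$. By \eqref{count}, we used \eqref{cover} at most $N(v,\delta_0)$ times. Hence $\dim H_*(M;\mathbb F)\le C^{N(v,\delta_0)}$.
\end{proof}

\section{Reduction to weighted graphs}

Let $M_s$ be the set of points with non-trivial stabiliser. Each stabiliser acts faithfully on the tangent space as a subgroup of $\mathrm{SU}(3)$. This leads to the following description, due to Russo \cite[Theorem 2.3]{Russo}.

The fixed points of $T$ are isolated. At each of them the tangent space has three weights in $\Lambda^*$. They sum to zero, and any two of them form a basis. The kernel of such a weight $w$ is a circle. It fixes a $J$-invariant two-sphere joining the given fixed point to a second one, where the weight of the sphere is $-w$. The union $K$ of these spheres is open and closed in $M_s$. The other components of $M_s$ are two-dimensional tori.

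The \emph{weighted graph} $\Gamma$ of $M$ has the fixed points as vertices and these spheres as edges. For an oriented edge $e$, write $\Sigma_e$ for the sphere and $w_e$ for its weight at the initial vertex. If $\bar e$ is the reversed edge, then
\begin{equation}\label{balance}
w_{\bar e}=-w_e,\qquad\sum_{e\text{ starting at }p}w_e=0 .
\end{equation}
The graph is trivalent and has $\chi(M)$ vertices. It may be empty or disconnected. We regard weighted graphs up to isomorphism and automorphisms of $T$.

\begin{prop}\label{type}
If $M\in\cM(v)$ is simply connected, then $H_*(M;\Z)$ is torsion-free. The diffeomorphism type of $M$ is determined by $\Gamma$ and $b_2(M)$.
\end{prop}

\begin{proof}
Put $X=M/T$, $X_s=M_s/T$ and $X^\circ=X\setminus X_s$. Since $M_s$ has codimension four, removing it changes neither $\pi_1$ nor $\pi_2$. The complement is a principal $T$-bundle over $X^\circ$. So $X^\circ$ is a simply connected four-manifold, and $H_2(M)=\pi_2(M)$ embeds in
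\[
\pi_2(X^\circ)=H_2(X^\circ)\cong H^2(X,X_s).
\]
The torsion of the last group is that of $H_1(X,X_s)$. As $X$ is simply connected, $H_1(X,X_s)$ embeds in the free group $H_0(X_s)$. Thus $H_2(M)$ is free, and by duality so is all the homology.

Let $A$ be the group of families $(a_p)$ in $\Lambda^*$, indexed by the vertices, such that $a_p-a_q\in\Z w_e$ whenever $e$ joins $p$ to $q$. These are exactly the families of weights of equivariant line bundles on $K$. Moreover,
\[
H^3_T(M,M_s)=H^3(X,X_s)\cong H_1(X^\circ)=0 .
\]
So $H^2_T(M)\to H^2_T(M_s)$ is onto, and hence so is the restriction map $H^2_T(M)\to A$.

We also have $H^2(M)=H^2_T(M)/\Lambda^*$. Let $\bar A$ be the quotient of $A$ by the constant families. It is a free abelian group, and we obtain a surjection $H^2(M)\to\bar A$. Let $w_{p1},w_{p2},w_{p3}$ be the weights at $p$. The localisation formula gives
\[
\int_Ma^3=\sum_p\frac{a_p^3}{w_{p1}w_{p2}w_{p3}},\qquad
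\int_Mp_1\,a=\sum_p\frac{a_p\,(w_{p1}^2+w_{p2}^2+w_{p3}^2)}{w_{p1}w_{p2}w_{p3}} .
\]
Therefore $H^2(M)\cong\bar A\oplus\Z^m$, and both forms are pulled back from forms on $\bar A$ that depend only on $\Gamma$. The number $m$ and the Betti number $b_3=2+2b_2-\chi$ are determined by $\Gamma$ and $b_2$. Finally $M$ is spin, since it has an $\mathrm{SU}(3)$-structure. Wall \cite{Wall} proved that closed simply connected spin six-manifolds with torsion-free homology are classified by $b_3$, $H^2$, the cubic form and $p_1$.
\end{proof}

\section{Bounds on the weights and finiteness}

Theorem~\ref{betti} bounds the number of vertices and edges of $\Gamma$. To bound the weights, let $\det$ be an area form on $\ft$ for which $\Lambda$ has covolume one. Define $\zeta_e\in\Lambda$ by $w_e=\det(\zeta_e,\cdot)$. This is a primitive vector generating the circle that fixes $\Sigma_e$. Diameters of edges are measured in $M$.

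\begin{lemma}\label{generator}
If $\Sigma_e$ has diameter $d$ and $x\in\Sigma_e$, then $\|\zeta_e\|_{x,d}\le Cd$.
\end{lemma}

\begin{proof}
Suppose there are edges $\Sigma_i$, with generators $\zeta_i$ and points $x_i\in\Sigma_i$, such that $\|\zeta_i\|_{x_i,d_i}/d_i\to\infty$. Take a limit at the scales $d_i$. The spheres converge to a connected set of diameter one. By Proposition~\ref{discrete} this set contains a point $z$ not fixed by $\fk$. Choose $z_i\in\Sigma_i$ converging to $z$.

Realise a tangent cone $Z$ at $z$ as a blow-up at $z_i$ with scales $s_i$. We let $s_i/d_i$ tend to zero so slowly that two things hold. First, $n_i=\|\zeta_i\|_{z_i,s_i}/s_i$ still tends to infinity, which is possible by Lemma~\ref{doubling}. Second, the translations of $Z$ given by Lemma~\ref{moving} are limits of elements of $T$.

The circles $S_i=\exp(\R\zeta_i)$ fix $z_i$. They converge to a compact connected abelian group $H$ of isometries of $Z$, fixing the vertex. This group acts effectively on the regular part and preserves the $\mathrm{SU}(3)$-structure, so it is a torus. It commutes with the translations, so it fixes a line pointwise. By Lemma~\ref{line}, $\dim H\le1$. The flow $\varphi^i_t$ of $\zeta_i/n_i$ has minimal period $2\pi n_i$ and converges to a non-trivial flow $\varphi_t$. Hence $H=\{\varphi_t\}\cong\R/\ell\Z$ for some $\ell>0$.

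We now argue as in \cite{MRW}. The convergence provides maps $S_i\to\R/\ell\Z$ that are additive up to an error $o(1)$, and send $\varphi^i_t$ to $t+o(1)$ for $|t|\le1$. The error is a small real cocycle. Averaging it with an invariant mean changes these maps by $o(1)$ into homomorphisms $\chi_i$. The homomorphism $t\mapsto\chi_i(\varphi_t^i)-t$ is uniformly small on $[-1,1]$, so it equals $\varepsilon_it$ with $\varepsilon_i\to0$. Thus $\ker\chi_i$ has order $2\pi n_i(1+\varepsilon_i)/\ell$, and is non-trivial for large $i$. Its elements move the rescaled unit ball about $z_i$ by $o(1)$. This contradicts \eqref{small}.
\end{proof}

The form $\xi\chair\sigma$ is not closed, so $\xi$ has no moment map. On small balls it has an approximate one.

\begin{lemma}\label{moment}
For each $\varepsilon>0$ there is $r_0>0$, depending only on $v$ and $\varepsilon$, with the following property. For $r\le r_0$, $x\in M$ and $\xi\in\ft$, there is a smooth function $\mu$ on $B_r(x)$ with
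\[
|\xi\chair\sigma-d\mu|\le\varepsilon\|\xi\|_{x,r}.
\]
\end{lemma}

\begin{proof}
Assume $\xi\ne0$, and put $\theta=\xi\chair\sigma$ and
\[
q(r)=\|\xi\|_{x,r}^{-1}\inf\Bigl\{\sup_{B_r(x)}|\theta-d\mu|:\mu\text{ harmonic on }B_r(x)\Bigr\}\le1 .
\]
By Lemma~\ref{doubling}, $q(r/4)\le C_1q(r)$ for some $C_1\ge1$. We claim there is $\delta_1>0$ such that
\begin{equation}\label{improve}
q(r/4)\le\tfrac12\bigl(q(r)+\sqrt r\bigr)\qquad\text{whenever $r$ is $\delta_1$-regular at $x$.}
\end{equation}

Otherwise take counterexamples with $\delta_i\to0$, converging to a cone $(Y,y)$. Choose harmonic $\mu_i$ with $|\theta_i-d\mu_i|\le(q(r_i)+\sqrt{r_i})\|\xi_i\|_{x_i,r_i}$. Divide $\theta_i-d\mu_i$ by this bound and rescale. By \eqref{eigen} we get forms $\beta_i$ on $B_1(x_i)$ with
\[
|\beta_i|\le1,\qquad d^*\beta_i=0,\qquad|d\beta_i|+|\Delta\beta_i|\to0 .
\]
They converge on $\cR\cap B_1(y)$ to a bounded closed form $\beta$. Its pull-back by the dilation of factor $t$ tends to zero as $t\to0$. So integrating $\beta$ along the rays from $y$ gives a bounded function $u$ with $du=\beta$.

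Since $\cS$ has dimension at most two, it has zero capacity. Cutting $u$ off near $\cS$ and transferring it to $M_i$, we find functions $u_i$ with $\int_{B_{3/4}(x_i)}|\beta_i-du_i|^2\to0$. Replace $u_i$ by the harmonic function with the same boundary values. As $d^*\beta_i=0$, this does not increase the integral. Now \eqref{mean} shows that $|\beta_i-du_i|\to0$ uniformly on $B_{1/4}(x_i)$. Thus $q(r_i/4)=o(1)(q(r_i)+\sqrt{r_i})$, and the claim is proved.

Apply the two inequalities along the radii $4^kr,4^{k-1}r,\dots,r$. With $N=N(v,\delta_1)$ as in \eqref{count}, we obtain
\[
q(r)\le C_1^N\bigl(2^{N-k}+2^k\sqrt r\bigr).
\]
Choose first $k$ large and then $r_0$ small.
\end{proof}

Call a simple closed path $e_1,\dots,e_m$ in $\Gamma$ a \emph{directed cycle} if there is $\xi\in\ft$ with $w_{e_j}(\xi)>0$ for all $j$.

\begin{prop}\label{cycles}
There is $d_0>0$, depending only on $v$, such that every directed cycle contains an edge of diameter at least $d_0$.
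\end{prop}

\begin{proof}
Suppose there are directed cycles whose largest edge has diameter $d_i\to0$. By Theorem~\ref{betti} we may assume that their length $m$ is constant. Take a blow-up at the scales $d_i$, based at a vertex $x_i$ of the cycle. The cycles stay in $B_{m+1}(x_i)$. Each edge either shrinks to a point or has diameter at least $c$. Call edges of the second kind \emph{long}. There is at least one.

By Lemmas~\ref{generator} and~\ref{doubling} and by \eqref{lattice}, the vectors $\zeta_e$ of the long edges converge to non-zero elements of $\fk$. The cycles are directed, so these limits lie in a closed half-plane. No two of them point in opposite directions. Indeed, by \eqref{lattice} and Minkowski's theorem, two independent vectors of $\Lambda$ span a parallelogram of area at least $c$ in the coordinates given by $U_i,V_i$. Opposite limits would therefore force $\zeta_e=-\zeta_{e'}$ for large $i$, which is impossible in a directed cycle. So the limits lie in an open half-plane. Hence there is $\eta=\lim\eta_i\in\fk$ such that, for every long edge $e$, we have $w_e(\eta_i)>0$ and $\eta$ is not proportional to $\lim\zeta_e$.

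By Lemma~\ref{moment} there are functions $\mu_i$ on $B_{m+2}(x_i)$ with $|d\mu_i+\eta_i\chair\sigma|\to0$ uniformly. In particular $|d\mu_i|\le C$. Let $e$ be a long edge from $p$ to $q$. The meridians of $\Sigma_e$, run from $p$ to $q$, are the flow lines of $-J\eta_i$. With respect to arc length, the derivative of $\mu_i$ along them is $|\eta_i|+o(1)$.

Let $F_0$ be the finite set $F\cap\bar B_{m+1}(y)$. For small $\varepsilon>0$, consider the closed balls of radius $\varepsilon$ in $M_i$ about points converging to those of $F_0$. Along $\Sigma_e$ the field $\zeta_e$ vanishes, so $U_i$ and $V_i$ are bounded multiples of $\eta_i$ there. By Lemma~\ref{moving}, $|\eta_i|\ge c(\varepsilon)$ on the part of $\Sigma_e$ outside these balls. So for large $i$, the function $\mu_i$ increases along meridians outside the balls.

The limit of $\Sigma_e$ contains a point $z\notin F_0$. Take the meridian through a point $z_i\to z$. On crossing a small fixed neighbourhood of $z_i$, the function $\mu_i$ gains at least $c_1>0$, where $c_1$ does not depend on $\varepsilon$. Follow the two remaining parts of the meridian. Whenever such a part meets one of the balls, skip to the last time it lies in that ball. There are at most $2|F_0|$ skips, and each changes $\mu_i$ by at most $C\varepsilon$. For small $\varepsilon$ and large $i$ we get
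\[
\mu_i(q)-\mu_i(p)\ge c_1-2|F_0|C\varepsilon\ge c_1/2 .
\]
For an edge that shrinks to a point, $\mu_i(q)-\mu_i(p)\to0$. These differences must add up to zero around the cycle, so we have a contradiction.
\end{proof}

\begin{theorem}\label{graphs}
For $M\in\cM(v)$ and any two edges $e,e'$ of its graph, $|\det(\zeta_e,\zeta_{e'})|\le C(v)$. Only finitely many weighted graphs arise from $\cM(v)$.
\end{theorem}

\begin{proof}
Let $L$ be the set of edges of diameter at least $d_0$, each with a chosen orientation. By Lemmas~\ref{generator} and~\ref{doubling}, $\sup_M|\zeta_f|\le C$ for $f\in L$. Then \eqref{lattice} and Minkowski's theorem give $|\det(\zeta_f,\zeta_{f'})|\le C$ for $f,f'\in L$.

Fix $\xi\in\ft$. By \eqref{balance}, the numbers $w_e(\xi)$ form a circulation on $\Gamma$. So this circulation is a positive combination of simple cycles along which $w_e(\xi)>0$. Each of these cycles meets $L$, by Proposition~\ref{cycles}. Hence
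\[
|w_e(\xi)|\le\sum_{f\in L}|w_f(\xi)|
\]
for every edge $e$. Using this twice, and the bound on the number of edges, we find
\[
|\det(\zeta_e,\zeta_{e'})|\le\sum_{f,f'\in L}|\det(\zeta_f,\zeta_{f'})|\le C .
\]
Two weights at one vertex form a basis of $\Lambda^*$, and in this basis all the weights have bounded coordinates.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For each $v>0$, the closed simply connected nearly K\"ahler six-manifolds with effective two-torus symmetry and volume at least $v$ fall into finitely many diffeomorphism types.
\end{theorem}

\begin{proof}
By Theorems~\ref{betti} and~\ref{graphs} there are finitely many possibilities for the pair $(b_2(M),\Gamma)$. By Proposition~\ref{type} this pair determines $M$ up to diffeomorphism.
\end{proof}

\section{Curvature and the multi-moment map}

Let $U,V$ be a basis of $\ft$, and put $h^2=|U|^2|V|^2-g(U,V)^2$. Russo and Swann \cite{RS} showed that the multi-moment map $\nu_M=\sigma(U,V)$ satisfies
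\begin{equation}\label{nu}
|d\nu_M|^2=9(h^2-\nu_M^2),\qquad\Delta\nu_M=24\nu_M .
\end{equation}
The set in the next statement does not depend on the basis.

\begin{theorem}\label{curvature}
Let $M\in\cM(v)$ and $\varepsilon>0$. On the set where $|\nu_M|\ge\varepsilon\max|\nu_M|$, we have $|\Rm|\le C(v,\varepsilon)$.
\end{theorem}

\begin{proof}
Normalise $U,V$ as in Section~\ref{limits}, at the scale $\pi$. Then $\int h^2\ge c$. Otherwise there would be a limit in which the fields of $\fk$ are pointwise dependent, and hence dependent, as in the proof of Lemma~\ref{line}. By \eqref{nu} we have $11\int\nu_M^2=3\int h^2$. So $\max|\nu_M|\ge c$, and also $|d\nu_M|\le C$.

Suppose the curvature is unbounded on these sets along a sequence. Choosing points of almost maximal curvature nearby, we obtain a smooth complete non-flat blow-up $Y$, based at points where $|\nu_M|\ge c$. It has Euclidean volume growth. The fields $r_iU$ and $r_iV$ converge to bounded Killing fields, still written $U$ and $V$, for which $\sigma(U,V)$ is a non-zero constant.

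Any bounded Killing field $\xi$ on $Y$ is parallel. Indeed, $|\xi|^2$ is bounded and subharmonic. By a theorem of Li \cite{Li}, its averages over large balls tend to $a^2=\sup|\xi|^2$. On a tangent cone at infinity the flow $\varphi_t$ of $\xi$ becomes a translation, by (e), and the speed of this translation is therefore $a$. So for each $z\in Y$ we have $|\xi(z)|\ge d(\varphi_tz,z)/t\to a$ along a sequence of times. Thus $|\xi|$ is constant, and Bochner's formula gives $\nabla\xi=0$.

The holonomy of $Y$ is non-trivial and lies in $\mathrm{SU}(3)$, so $U$ and $V$ span a complex line. After a change of basis, $|U|=1$ and $V=JU$. Since $\pi_1(Y)$ is finite, $Y=\R^2\times N$, where $N$ is a non-flat hyperk\"ahler four-manifold with Euclidean volume growth. By \cite{CN,BKN} the manifold $N$ is asymptotically locally Euclidean. By Kronheimer's classification \cite{Kronheimer}, it contains a compact two-cycle on which the three K\"ahler forms do not all integrate to zero.

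Up to non-zero factors, these K\"ahler forms are the restrictions to $N$ of
\[
U\chair\psi_+,\qquad V\chair\psi_+,\qquad V\chair U\chair(\sigma\wedge\sigma).
\]
On $M_i$, however, \eqref{nk} shows that these forms are constant multiples of $d(U\chair\sigma)$, $d(V\chair\sigma)$ and $d(V\chair U\chair\psi_-)$. Transferring the cycle to $M_i$ and passing to the limit, we see that all three integrals vanish. This is a contradiction.
\end{proof}

\section{Sphere bundles over the two-sphere}

We illustrate the results on the unit sphere bundles
\[
M_k=S\bigl(\R\oplus\mathcal O(k)\oplus\mathcal O(-k-2)\bigr)\longrightarrow\Sph^2 ,
\]
each of which is diffeomorphic to $\Sph^2\times\Sph^4$. Let $T$ be generated by a lift of the rotations of the base and by the circle acting with weights $1$ and $-1$ on the two line bundles. For large $k$, Zhou \cite{Zhou} constructs $T$-invariant nearly K\"ahler structures on $M_k$, and these collapse as $k\to\infty$. The collapse does not depend on his construction.

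\begin{prop}
The volumes of any $T$-invariant nearly K\"ahler structures on the manifolds $M_k$ tend to zero as $k\to\infty$.
\end{prop}

\begin{proof}
A section given by a unit vector of the summand $\R$ is an edge of the graph. Let $w$ be its weight. The weights of $\mathcal O(k)$ at its two ends are $w'$ and $w'\pm kw$, where $w,w'$ is a basis of $\Lambda^*$. Up to sign they are weights of edges, and their determinant is $\pm k$. Now apply Theorem~\ref{graphs}.
\end{proof}

\begin{remark}
Theorem~\ref{main} cannot be strengthened to finiteness up to equivariant diffeomorphism. The homogeneous $\Sph^3\times\Sph^3$ has a $T^3$-symmetry with some one-dimensional stabilisers \cite{Dixon}. Its two-dimensional subtori meet these in finite groups of unbounded order.
\end{remark}

\begin{remark}
The rank of the torus enters through Lemma~\ref{line}. A single circle can fix a singular surface of a limit pointwise, and then the proof of Proposition~\ref{compress} fails. We do not know whether Theorem~\ref{main} holds with less symmetry.
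\end{remark}

\end{document}
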